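\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\map}{\dashrightarrow}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Congruences of lines and the irrationality of smooth divisors]{Congruences of lines and the degree of irrationality of smooth divisors in homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of irrationality of a very general divisor of large degree $d$ is known in projective spaces, quadrics and Grassmannians. We treat all smooth divisors of large degree in all rational homogeneous varieties of Picard number one. In most cases, including almost all Grassmannians of subspaces of dimension and codimension at least three, the degree of irrationality is exactly $d$. In the remaining cases it takes one of two consecutive values. The proof rests on a divisibility theorem for congruences of lines.
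\end{abstract}

\maketitle

\section*{Introduction}

The degree of irrationality $\irr(X)$ of a complex projective variety $X$ of dimension $n$ is the least degree of a dominant rational map $X\map\p^n$. By Max Noether's theorem it equals $d-1$ for \emph{every} smooth plane curve of degree $d\geq 3$. It is a basic problem to find statements of the same kind, free of generality assumptions, in higher dimension.

Bastianelli, Cortini and De Poi proved that $d-n\leq\irr(X)\leq d-1$ for a smooth hypersurface $X\subset\p^{n+1}$ of degree $d\geq n+3$. For $n=2,3$ and $d\geq 2n+1$ they showed that only $d-2$ and $d-1$ can occur, using the classification of congruences of lines in $\p^3$ and $\p^4$, see \cite{BCD}. In arbitrary dimension the precise results concern very general divisors. The value is $d-1$ in $\p^{n+1}$ for $d\geq 2n+1$ by \cite{BDELU}. Stapleton and Ullery showed that it is $d$ in quadrics and Grassmannians for $d$ large, and they also treated all smooth surfaces of large degree in several Fano threefolds, see \cite{SU}. For asymptotic results in an arbitrary ambient variety see \cite{LSU}, and for a survey see \cite{CM}.

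Let $Y=G/P$ be a rational homogeneous variety of Picard number one, embedded by the ample generator $\cO_Y(1)$. Its index $\iota$ is defined by $K_Y=\cO_Y(-\iota)$. For an arbitrary smooth $X\in|\cO_Y(d)|$ the methods of \cite{BCD,BDELU} give $\irr(X)\geq d-\iota+2$, a bound that deteriorates as $Y$ grows. We remove this loss.

\begin{mainthm}
Let $Y=G/P$ have Picard number one, dimension $n+1\geq 3$ and index $\iota$. Let $X\subset Y$ be any smooth divisor of degree $d>\iota$.
\begin{enumerate}
\item[(a)] If $\dim Y\geq 2\iota-2$ and $d\geq 2\iota-2$, then $\irr(X)=d$.
\item[(b)] If $Y\neq\p^{n+1}$ and $d\geq 2\iota-3$, then $\irr(X)\in\{d-1,d\}$.
\item[(c)] If $Y=\p^{n+1}$ and $d\geq 2n+1$, then $\irr(X)\in\{d-2,d-1\}$.
\end{enumerate}
\end{mainthm}

Part (a) applies, for instance, to the Grassmannians $G(r,s)$ of $r$-dimensional subspaces of $\mathbb C^s$ with $3\leq r\leq s-3$ and $s\geq 7$, and to the Lagrangian Grassmannians $LG(r,2r)$ with $r\geq 3$. In these cases the degree of irrationality is constant on the whole family of smooth divisors. The smaller value in (b) is attained in quadrics of every dimension, and the smaller value in (c) is attained for every even $n$.

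It is known that maps of low degree on $X$ are induced by congruences of lines on $Y$, that is, by families of lines with one member through a general point. The degree of such a map is $d-k$, where $k$ is the intersection multiplicity of $X$ with a general line of the family at its fundamental points. So the difficulty is to bound $k$. The arguments for very general divisors use the absence of special subvarieties, and they are not available here. The Lefschetz Theorem does not apply directly either, because the fundamental locus may be singular and of arbitrarily large degree.

We prove that the binomial coefficient $\binom dk$ divides $1$, $d$ or $d(d-1)$, depending only on the dimension of the family of lines through a point of $Y$. This holds for any smooth $Y$ and requires no classification, see Theorem \ref{div}. The idea is to characterize the line of the congruence through a general point by conditions on its jets. Once the $k$ fundamental points on $X$ are ordered, these conditions have $k!$ solutions, counted with multiplicity. Since $X$ is smooth, the same number is computed by a cohomology class, and at most two of the $k$ points can carry a class that does not come from $Y$. The other points are unconstrained, and this produces a large divisor of $k!$.

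Writing a multiple contact locus as the pull-back of a cycle in a jet space is the principle behind Thom polynomials for multisingularities, see \cite{Kaz,Ohm}. The schemes of ordered collinear points are those of Kleiman's method of iteration \cite{Kle}. The dimension count in Lemma \ref{one} is an infinitesimal form of the codimension formula for contact loci, see \cite{DL,ELM}.

We do not classify the divisors attaining the smaller value in (b) and (c). Throughout we work over $\mathbb C$.

\section{Fundamental points of congruences of lines via jets}

Let $Y\subset\p^M$ be a smooth irreducible variety of dimension $n+1\geq 2$. Let $B$ be an irreducible closed subvariety of the variety of lines contained in $Y$, with universal family and tautological morphism
$$\pi:U\to B,\qquad \mu:U\to Y.$$
We call $B$ a \emph{congruence of lines} if $\mu$ is birational (classically, a congruence of order one). In this case we put $\Phi=\pi\circ\mu^{-1}:Y\map B$, and for $[\ell]\in B$ we put
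$$N=-K_Y\cdot\ell-2.$$
The lines of $Y$ through a general point $q$ are free, see \cite[II.3]{Kol}. Hence they form a smooth projective scheme, which has dimension $N$ at $\Phi(q)$. A line through $q$ is determined by its tangent direction, so $0\leq N\leq n$, and $N=n$ only if $Y$ is a linear space.

\begin{thm}\label{div}
Let $B$ be a congruence of lines on $Y$ and let $X\subset Y$ be a smooth ample divisor. Let $d=X\cdot\ell$, and let $m$ be the degree of $\Phi|_X:X\map B$, with $m=0$ if this map is not dominant. Then
$$\binom dm\quad\text{divides}\quad
\begin{cases}
1&\text{if } 2N<n,\\
d&\text{if } N<n,\\
d(d-1)&\text{in all cases.}
\end{cases}$$
\end{thm}

Put $k=d-m$ and $\nu=\lfloor 2N/n\rfloor\in\{0,1,2\}$. We have to show that $\binom dk$ divides the product $d(d-1)\cdots(d-\nu+1)$ of $\nu$ factors. This is clear if $k\leq\nu$. We assume from now on that $k>\nu$, and then the assertion reads
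\begin{equation}\label{goal}
(d-\nu)(d-\nu-1)\cdots(d-k+1)\quad\text{divides}\quad k!.
\end{equation}
We first fix the notation, and then deduce \eqref{goal} from three lemmas.

\subsection*{The base scheme}
Embed $B$ in a projective space. The map $\Phi$ is given by sections $g_i$ of a line bundle $\cM$ on $Y$, whose common zero scheme $\Sigma$ has codimension at least two. The variety $U\subset Y\times B$ is the closure of the graph of $\Phi$, so it is the blow-up of $Y$ along $\Sigma$. The Cartier divisor $E=\mu^{-1}(\Sigma)$ satisfies $\mu^*\cM(-E)=\pi^*\cO_B(1)$.

Over the smooth locus of $B$ write
$$\mu^*X=X'+R,$$
where $X'$ is the strict transform of $X$ and $R$ is effective and supported on $E$. The degrees of $X'$ and $R$ on a fibre of $\pi$ are $m$ and $k$. Replacing the $g_i$ by their monomials of a fixed large degree replaces $E$ by a multiple. So we may assume that $R\leq E$. We set
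$$\delta=E\cdot\ell=\cM\cdot\ell\geq k.$$
Since $\dim(X'\cap E)<n$, there is a smooth dense open subset $B^\circ\subset B$ over which $E_{\rm red}$ is \'etale and disjoint from $X'$.

Fix a general point $q\in Y$. Then $q\notin X\cup\Sigma$ and $[\ell]=\Phi(q)\in B^\circ$. We write $E_\ell$, $R_\ell$, $X'_\ell$ for the divisors cut on the fibre $\ell$ of $\pi$. As schemes,
\begin{equation}\label{cut}
\ell\cap\Sigma=E_\ell,\qquad \ell\cap X=X'_\ell+R_\ell,\qquad \ell\cap\Sigma\cap X=R_\ell .
\end{equation}

\subsection*{Divisors on the lines through $q$}
Let $\Pi$ be the connected component containing $[\ell]$ of the scheme of lines of $Y$ through $q$. It is smooth and projective of dimension $N$. Let $\cL\to\Pi$ be the universal line and $e:\cL\to Y$ the evaluation map. Since $q\notin X$, the divisor $\cX=e^{-1}(X)$ is finite and flat of degree $d$ over $\Pi$.

Let $T_j\to\Pi$ be the $\p^j$-bundle of effective divisors of degree $j$ on the fibres of $\cL$, and let $\cL^j$ be the $j$-th fibre power of $\cL$ over $\Pi$. Consider the closed subschemes
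$$S_k=\{A\leq\cX\}\subset T_k,\qquad
\wt S_j=\{t_1+\dots+t_j\leq\cX\}\subset\cL^j,\qquad \wt S_0=\Pi .$$
Over $\wt S_j$, the scheme $\wt S_{j+1}$ is the relative divisor $\cX-t_1-\dots-t_j$. Therefore
\begin{equation}\label{flat}
\wt S_{j+1}\to\wt S_j\ \text{ is finite and flat of degree } d-j.
\end{equation}
The sum map $\cL^k\to T_k$ is finite and flat of degree $k!$, and $\wt S_k$ is the inverse image of $S_k$. In particular $S_k$ has pure dimension $N$. Since $R_\ell$ and $X'_\ell$ are disjoint, $S_k\to\Pi$ is \'etale at $(\ell,R_\ell)$.

We put
$$T=T_k\times_\Pi T_{\delta-k},\qquad S=S_k\times_\Pi T_{\delta-k}\subset T.$$
A point of $T$ is a triple $(\lambda,A,A')$, formed by a line and two divisors on it. We always write $D=A+A'$, a divisor of degree $\delta$. The scheme $S$ is projective of pure dimension $N+\delta-k$, and it is smooth at the point
$$s_0=(\ell,R_\ell,E_\ell-R_\ell).$$

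\subsection*{Jets}
Let $H\to T$ be the relative scheme of morphisms $\gamma:D\to Y$, where $D$ is regarded as a finite scheme. It is quasi-projective. As $D$ is finite and flat over $T$ and $Y$ is smooth, $H$ is smooth over $T$ of relative dimension $\delta(n+1)$, with relative tangent spaces $H^0(D,\gamma^*T_Y)$.

Let $J\subset H$ be the closed subscheme where $\gamma|_A$ factors through $X$. It is the zero scheme of a section of the rank $k$ bundle with fibres $H^0(A,\gamma^*\cO_Y(X))$. Along $J$, the relative differential of this section is the natural map
$$H^0(D,\gamma^*T_Y)\to H^0(A,\gamma^*N_{X/Y}),$$
which is surjective \emph{because $X$ is smooth}. Thus $J$ is smooth over $T$, of codimension $k$ in $H$, and
\begin{equation}\label{dimJ}
\dim J-\dim S=\delta(n+1).
\end{equation}
The inclusions $D\subset\lambda\subset Y$ define a section $T\to H$. It restricts to a morphism $\sigma:S\to J$. Since $J$ is smooth, cycle classes on $J$ can be pulled back by $\sigma$, see \cite[Section 8.1]{Ful}.

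\begin{lem}\label{one}
There is a subvariety $C\subset J$ of codimension $\dim S$ such that $\deg(\sigma^*[C]\cap[S])=1$.
\end{lem}

\begin{proof}
Let $Z\subset J$ be the closed subscheme where $\gamma:D\to Y$ factors through $\Sigma$. It contains $z_0=\sigma(s_0)$ by \eqref{cut}.

We claim that the scheme $\sigma^{-1}(Z)$ is the reduced point $s_0$. Let $(\lambda,A,A')$ be a point of $\sigma^{-1}(Z)$ with values in a scheme $\Lambda$. The sections $g_i|_\lambda$ vanish on $D$. The line bundle $\cM|_\lambda(-D)$ has degree zero on the fibres of $\lambda\to\Lambda$, so it comes from $\Lambda$. Hence $g_i|_\lambda=c_i\,g$, where $g$ is the equation of $D$ and the $c_i$ are sections of a line bundle on $\Lambda$. Restricting to the section $q$, we see that the $c_i$ have no common zero and define the constant map with value $\Phi(q)=[\ell]$.

It follows that the inverse image of $\Sigma$ on $\lambda$ is exactly the Cartier divisor $D$. So $\lambda\to Y$ lifts to the blow-up $U$, and the lift lands in the fibre of $\pi$ over $[\ell]$. Therefore $\lambda=\ell\times\Lambda$ and $D=E_\ell\times\Lambda$. By \eqref{cut} we have $A\subset R_\ell\times\Lambda$, and equality holds because both are flat of degree $k$ over $\Lambda$. This proves the claim.

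Next we show that
\begin{equation}\label{dimZ}
\dim_{z_0}Z\geq\delta(n+1).
\end{equation}
The ramification divisor of $\mu$ is supported on $E$. So there are distinct points $p_1,\dots,p_r\in\ell$ with
$$E_\ell=\sum\delta_jp_j,\qquad R_\ell=\sum k_jp_j,\qquad K_{U/Y}|_\ell=\sum a_jp_j,$$
where $\delta_j\geq 1$ and $0\leq k_j\leq\delta_j$. Since $K_U\cdot\ell=-2$, we have $\sum a_j=N$. Near $p_j$ the divisor $E_{\rm red}$ is smooth and transversal to $\ell$, and there $E=\delta_jE_{\rm red}$ and $R=k_jE_{\rm red}$.

Trivialize $\cL$ analytically near $[\ell]$. Consider the complex manifold of tuples $(\lambda,(u_j,\alpha_j)_{1\leq j\leq r})$ such that $\lambda\in\Pi$ is close to $\ell$, the point $u_j\in\lambda$ is close to $p_j$, and $\alpha_j:\delta_ju_j\to U$ is a jet sending $u_j$ to a point of $E_{\rm red}$ close to $p_j$. To such a tuple we associate
$$A=\sum k_ju_j,\qquad D=\sum\delta_ju_j,\qquad \gamma|_{\delta_ju_j}=\mu\circ\alpha_j .$$
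The jet $\alpha_j$ factors through $E$, and its restriction to $k_ju_j$ factors through $R$. We thus obtain a holomorphic map to $J$ with image in $Z$. The tuple given by the jets of the fibre $\ell\subset U$ is sent to $z_0$, and we bound the rank of the differential at this tuple.

The composition with $J\to T$ depends only on $(\lambda,u_1,\dots,u_r)$, and it has rank $N+r$. When these variables are fixed, the variations of $\alpha_j$ form a hyperplane in $H^0(\delta_jp_j,T_U)$. On this hyperplane the differential is the restriction of
$$d\mu:H^0(\delta_jp_j,T_U)\to H^0(\delta_jp_j,\mu^*T_Y).$$
The determinant of $d\mu|_\ell$ vanishes to order $a_j$ at $p_j$, so the cokernel of this linear map has dimension at most $a_j$. The total rank is therefore at least
$$N+r+\sum_{j=1}^r\bigl(\delta_j(n+1)-a_j-1\bigr)=\delta(n+1),$$
which proves \eqref{dimZ}.

By \eqref{dimJ} and \eqref{dimZ}, some irreducible component $C$ of $Z_{\rm red}$ through $z_0$ has codimension at most $\dim S$ in $J$. The scheme $\sigma^{-1}(C)$ is the reduced point $s_0$. Since $J$ is smooth, the codimension of $C$ is exactly $\dim S$. Since $S$ is smooth at $s_0$, this proper and reduced intersection has multiplicity one, see \cite[Proposition 8.2]{Ful}.
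\end{proof}

We now order the points of $A$. Put $\wt T=\cL^k\times_\Pi T_{\delta-k}$. Let $\wt H$, $\wt J$, $\wt S$ and $\wt\sigma:\wt S\to\wt J$ be obtained by the base change $\wt T\to T$. Thus $A=t_1+\dots+t_k$ and $\wt S=\wt S_k\times_\Pi T_{\delta-k}$. Both $\wt H$ and $\wt J$ are smooth over the smooth variety $\wt T$. Consider the morphism
$$\rho:\wt J\to X^k\times\wt H,\qquad \gamma\mapsto(\gamma(t_1),\dots,\gamma(t_k),\gamma).$$

\begin{lem}\label{onto}
The pull-back $\rho^*:\CH^*(X^k\times\wt H)\to\CH^*(\wt J)$ is surjective.
\end{lem}

\begin{proof}
Let $\tau$ consist of a partition of $\{1,\dots,k\}$ into non-empty blocks $I_1,\dots,I_b$, together with integers $e_1,\dots,e_b\geq 0$ of sum at most $\delta-k$. Let $T_\tau\subset\wt T$ be the locus where the $t_i$ with $i\in I_j$ are equal to one point $u_j$, and where $A'=\sum e_ju_j+A''$ with $A''$ effective. It is a smooth closed subvariety, isomorphic to $\cL^b\times_\Pi T_{\delta-k-\sum e_j}$.

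Let $T^\circ_\tau\subset T_\tau$ be the open subset where the $u_j$ are distinct and do not lie on $A''$. Its complement is a finite union of loci $T_{\tau'}$ of smaller dimension. We denote by $H_\tau$, $J_\tau$, $\rho_\tau$ and by $H_\tau^\circ$, $J_\tau^\circ$ the restrictions over $T_\tau$ and over $T_\tau^\circ$.

Over $T_\tau^\circ$ the scheme $D$ is the disjoint union of $A''$ and of the schemes $(|I_j|+e_j)u_j$. Consider the morphism
$$J_\tau^\circ\to X^b\times\Hom_{T_\tau^\circ}(A'',Y),\qquad
\gamma\mapsto(\gamma(u_1),\dots,\gamma(u_b),\gamma|_{A''}).$$
Its fibres are described by extending the jets at the $u_j$ one order at a time, first inside $X$ and then inside $Y$. Since $X$ and $Y$ are smooth, each step is a torsor under a vector bundle. Hence the pull-back by this morphism is surjective on Chow groups, see \cite[Proposition 1.9]{Ful}. The morphism factors through $J_\tau^\circ\to X^k\times H_\tau^\circ$, so every class on $J_\tau^\circ$ is pulled back from $X^k\times H_\tau^\circ$.

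By the localization sequence, every class on $J_\tau$ is then the sum of a class $\rho_\tau^*\eta$, with $\eta\in\CH^*(X^k\times H_\tau)$, and of classes supported on the smaller $J_{\tau'}$. The square
$$\begin{array}{ccc}
J_\tau&\longrightarrow&\wt J\\
\downarrow&&\downarrow\\
X^k\times H_\tau&\longrightarrow&X^k\times\wt H
\end{array}$$
is cartesian. Its horizontal arrows are closed embeddings of smooth varieties, both of codimension $\dim\wt T-\dim T_\tau$. So the push-forward of $\rho_\tau^*\eta$ to $\wt J$ is the pull-back by $\rho$ of the push-forward of $\eta$, see \cite[Theorem 6.2]{Ful}.

By induction on $\dim T_\tau$, the image of $\CH_*(J_\tau)\to\CH_*(\wt J)$ lies in the image of $\rho^*$. It remains to observe that $\wt T$ is itself one of the $T_\tau$.
\end{proof}

The points $t_i$ of an element of $\wt S_k$ are mapped by $e$ into $X$. This gives a morphism $\wt S_k\to X^k\times\cL^k$.

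\begin{lem}\label{lef}
For every $\theta\in H^{2N}(X^k\times\cL^k,\mathbb Z)$, the degree of $\theta$ on the cycle $[\wt S_k]$ is divisible by $(d-\nu)\cdots(d-k+1)$.
\end{lem}

\begin{proof}
Torsion classes have degree zero. By the K\"unneth formula we may therefore assume that
$$\theta=\beta_1\times\dots\times\beta_k\times\alpha,$$
with homogeneous classes $\beta_i\in H^*(X,\mathbb Z)$ and $\alpha\in H^*(\cL^k,\mathbb Z)$. The total degree is $2N$, so at most $\nu$ of the $\beta_i$ have degree at least $n$. The scheme $\wt S_k$ is invariant under permutations of the $t_i$. Hence we may assume that $\deg\beta_i<n$ for all $i>\nu$.

By the Lefschetz Theorem, these $\beta_i$ are restrictions of integral classes on $Y$. Their pull-backs to $\wt S_k$ thus extend to $\cL^k$ by means of $e$. Absorbing them into $\alpha$, we may assume that $\beta_i=1$ for $i>\nu$.

Since $q\notin X$, the scheme $\wt S_k$ lies in the open subset of $\cL^k$ where all the $t_i$ are different from $q$. This open subset is a bundle of affine spaces over $\Pi$. So the restriction of $\alpha$ to $\wt S_k$ is pulled back from $\Pi$.

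Altogether, the restriction of $\theta$ to $\wt S_k$ is pulled back from an integral class on $\wt S_\nu$. By \eqref{flat}, the push-forward of $[\wt S_k]$ to $\wt S_\nu$ is $(d-\nu)\cdots(d-k+1)\,[\wt S_\nu]$. The projection formula concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Let $\xi\in\CH^*(\wt J)$ be the pull-back of the class $[C]$ of Lemma \ref{one}. Since $\wt S\to S$ is finite and flat of degree $k!$, we have
$$\deg(\wt\sigma^*\xi\cap[\wt S])=k!.$$
By Lemma \ref{onto}, $\xi=\rho^*\eta$ for some class $\eta$ on $X^k\times\wt H$. The morphism $\rho\circ\wt\sigma$ factors as
$$\wt S\to X^k\times\wt T\to X^k\times\wt H,$$
the second arrow being induced by the section $\wt T\to\wt H$. Hence $\wt\sigma^*\xi$ is pulled back from a class of codimension $N+\delta-k$ on $X^k\times\wt T$.

Now $X^k\times\wt T\to X^k\times\cL^k$ is a $\p^{\delta-k}$-bundle, and its restriction over $\wt S_k$ is $\wt S$. Pushing forward along this bundle, we obtain a class in $H^{2N}(X^k\times\cL^k,\mathbb Z)$ of degree $k!$ on $[\wt S_k]$. Lemma \ref{lef} yields \eqref{goal}.
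\end{proof}

\section{Maps of low degree and congruences of lines}

The next statement allows us to apply Theorem \ref{div}. It is due to Bastianelli, Cortini and De Poi for $Y=\p^{n+1}$, see \cite[Sections 2 and 4]{BCD}, and its extension to other ambient varieties is the method of \cite{SU}. We give the argument in the form that we need.

A finite set $\Gamma\subset\p^M$ satisfies the \emph{Cayley--Bacharach condition in degree $r$} if every form of degree $r$ vanishing at all points of $\Gamma$ but one also vanishes at the remaining point. We use \cite[Lemma 2.4]{BCD}: if $r\geq 1$ and $\Gamma\neq\emptyset$ satisfies this condition, then $|\Gamma|\geq r+2$; if moreover $|\Gamma|\leq 2r+1$, then $\Gamma$ lies on a line.

\begin{thm}\label{red}
Let $Y\subset\p^M$ be a smooth irreducible variety of dimension $n+1\geq 3$, cut out by quadrics, with $K_Y=\cO_Y(-\iota)$. Let $X\in|\cO_Y(d)|$ be smooth, with $d>\iota$ and $d\geq 2\iota-3$. Let $f:X\map\p^n$ be dominant of degree $m\leq 2(d-\iota)+1$. Then
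$$d-\iota+2\leq m\leq d,$$
and $f$ is birationally equivalent to the map $\Phi|_X$ induced by a congruence of lines on $Y$. For this congruence, $N=\iota-2$.
\end{thm}

\begin{proof}
Put $r=d-\iota\geq 1$. Then $K_X=\cO_X(r)$, and in particular $X$ is not covered by lines.

Let $W$ be a smooth projective rational $n$-fold. Let $V\subset X\times W$ be an irreducible subvariety of dimension $n$ dominating both factors. A holomorphic $n$-form on $X$ can be pulled back to a resolution of $V$ and traced down to $W$, where the result is zero. Over a general $w\in W$ both projections of $V$ are \'etale. So a form vanishing at all points but one of the fibre $V_w\subset X$ vanishes at the last one too. Thus $V_w$ satisfies the Cayley--Bacharach condition in degree $r$, and
\begin{equation}\label{cb}
\deg(V\to W)\geq r+2 .
\end{equation}

Apply this to the graph of $f$. We find that $m\geq r+2\geq 3$ and that a general fibre of $f$ spans a line. This line lies in $Y$, because $Y$ is cut out by quadrics. It does not lie in $X$, so $m\leq d$.

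Choose a smooth projective model $W$ of $\p^n$ on which these lines define a morphism to the Grassmannian. Let $U_W\to W$ be the corresponding $\p^1$-bundle and $\mu_W:U_W\to Y$ the tautological morphism. The image of $\mu_W$ is irreducible and strictly contains $X$, so $\mu_W$ is surjective and generically finite.

The divisor $\mu_W^*X$ has degree $d$ over $W$ and contains the graph of $f$. Any component of it which dominates $X$ also dominates $W$, since $X$ is not covered by lines. By \eqref{cb} such a component has degree at least $r+2$ over $W$. The hypothesis $d\geq 2\iota-3$ means that $2(r+2)>d$. Hence the graph of $f$ is the only component dominating $X$, and it has multiplicity one. Therefore
$$\deg(\mu_W)\,X=\mu_{W*}\mu_W^*X=X,$$
and $\mu_W$ is birational.

Let $B$ be the image of $W$ in the Grassmannian. The morphism $\mu_W$ factors through the universal line over $B$. So $B$ is a congruence, $W\to B$ is birational, and $f$ corresponds to $\Phi|_X$.
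\end{proof}

\section{Irrationality of divisors in homogeneous varieties of small index}

From now on $Y=G/P$ has Picard number one, dimension $n+1\geq 3$ and index $\iota$. In the embedding given by $\cO_Y(1)$ it is cut out by quadrics, see \cite[Section 3.5]{BK}, so Theorem \ref{red} applies. The following result contains part (a) of the main theorem.

\begin{thm}\label{small}
Let $X\subset Y$ be a smooth divisor of degree $d>\iota$. Then $\irr(X)\leq d$. If $\dim Y\geq 2\iota-2$ and $d\geq 2\iota-2$, then $\irr(X)=d$.
\end{thm}

\begin{proof}
Let $\alpha$ be the simple root defining $P$. Let $w$ be the minimal length representative of the coset corresponding to the open Schubert cell of $Y$. Every reduced word for $w$ ends with the reflection $s_\alpha$. The Bott--Samelson variety of such a word is a tower of $\p^1$-bundles mapping birationally onto $Y$, see \cite[Section 2.2]{BK}. The last bundle of the tower has a rational base. Its fibres map isomorphically onto translates of the one-dimensional Schubert variety, which is a line.

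Thus $Y$ carries a congruence of lines with rational parameter space $B$. Since $X$ is not covered by lines, $\Phi|_X:X\map B$ is dominant, and its degree is at most $d$. This proves the first assertion.

Now assume that $\dim Y\geq 2\iota-2$ and $d\geq 2\iota-2$, and suppose that $m=\irr(X)\leq d-1$. Then $m\leq 2(d-\iota)+1$. By Theorem \ref{red}, $m$ is the degree of the map induced on $X$ by a congruence with $N=\iota-2$. The hypothesis on $\dim Y$ says exactly that $2N<n$. Theorem \ref{div} gives $\binom dm=1$, which is impossible for $0<m<d$.
\end{proof}

\begin{rmk}
Table \ref{tab} lists three infinite series covered by Theorem \ref{small}. In each of them, every smooth divisor of the indicated degree has $\irr(X)=d$.
\end{rmk}

\begin{table}[htbp]
\centering
\begin{tabular}{lcccc}
\hline
$Y$ & $\dim Y$ & $\iota$ & Range & Degree\\
\hline\hline
$G(r,s)$ & $r(s-r)$ & $s$ & $3\leq r\leq s-3$, $s\geq 7$ & $d\geq 2s-2$\\
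$LG(r,2r)$ & $r(r+1)/2$ & $r+1$ & $r\geq 3$ & $d\geq 2r$\\
$OG^+(r,2r)$ & $r(r-1)/2$ & $2r-2$ & $r\geq 8$ & $d\geq 4r-6$\\
\hline
\end{tabular}
\medskip
\caption{Ordinary, Lagrangian and spinor Grassmannians with $\dim Y\geq 2\iota-2$.}
\label{tab}
\end{table}

\begin{rmk}
The proof of the lower bound does not use homogeneity, but only the hypotheses of Theorem \ref{red}. For example, a smooth intersection of two quadrics in $\p^6$ has dimension $4$ and index $3$. It contains a plane, and the fibres of the projection from this plane form a congruence of lines parametrized by $\p^3$. Hence every smooth divisor of degree $d\geq 4$ in it has degree of irrationality $d$.
\end{rmk}

\section{Irrationality of divisors in homogeneous varieties of large index}

The varieties left out by Theorem \ref{small} include the quadrics and the Grassmannians of lines. For them we have part (b) of the main theorem.

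\begin{thm}\label{large}
Suppose that $Y\neq\p^{n+1}$. Let $X\subset Y$ be a smooth divisor of degree $d$, with $d>\iota$ and $d\geq 2\iota-3$. Then $\irr(X)\in\{d-1,d\}$.
\end{thm}

\begin{proof}
We have $\irr(X)\leq d$ by Theorem \ref{small}. Suppose that $m=\irr(X)\leq d-2$. Then $m\leq 2(d-\iota)+1$. By Theorem \ref{red}, $m\geq 3$ and $m$ is the degree of the map induced on $X$ by a congruence. Since $Y$ is not a linear space, $N<n$. So $\binom dm$ divides $d$ by Theorem \ref{div}. But $3\leq m\leq d-2$ implies $\binom dm\geq\binom d2>d$, a contradiction.
\end{proof}

\begin{rmk}
Let $Y=Q$ be a quadric of dimension $n+1\geq 3$ and let $L\subset Q$ be a line. The tangent hyperplane at a general point of $Q$ meets $L$ once, so the lines of $Q$ meeting $L$ form a congruence. Its parameter space is birational to a bundle of smooth quadrics of dimension $n-1$ over $L$. This bundle has a section, given by $L$ itself, so the parameter space is rational.

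A general divisor of degree $d$ containing $L$ is smooth. On any smooth $X\supset L$ of degree $d>\iota$ the congruence induces a dominant map of degree at most $d-1$. So in the range of Theorem \ref{large}, every smooth divisor of $Q$ containing a line has $\irr(X)=d-1$. A very general divisor of large degree has $\irr(X)=d$ by \cite{SU}.
\end{rmk}

\section{Irrationality of hypersurfaces in projective space}

We finally prove part (c) of the main theorem. Its range of degrees is the one in which \cite{BDELU} treats very general hypersurfaces.

\begin{thm}\label{proj}
Let $X\subset\p^{n+1}$ be a smooth hypersurface of dimension $n\geq 2$ and degree $d\geq 2n+1$. Then $\irr(X)\in\{d-2,d-1\}$.
\end{thm}

\begin{proof}
Projection from a point of $X$ gives $\irr(X)\leq d-1$. Suppose that $\irr(X)=d-k$ with $k\geq 3$. Here $\iota=n+2$, and the hypotheses of Theorem \ref{red} hold. We deduce that $k\leq n<d/2$ and that $d-k$ is the degree of the map induced on $X$ by a congruence. By Theorem \ref{div}, $\binom dk$ divides $d(d-1)$. In particular
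$$\frac{d(d-1)(d-2)}{6}=\binom d3\leq\binom dk\leq d(d-1),$$
so that $d\leq 8$. Together with $3\leq k\leq n<d/2$, this forces $n=k=3$ and $d\in\{7,8\}$. This case is excluded by \cite[Theorem 1.4]{BCD}, according to which every smooth threefold of degree $d\geq 7$ in $\p^4$ has degree of irrationality at least $d-2$.
\end{proof}

\begin{rmk}
Let $n$ be even and suppose that $X$ contains two disjoint linear spaces $L$, $L'$ of dimension $n/2$. The lines joining them form a congruence parametrized by $L\times L'$, which induces on $X$ a dominant map of degree at most $d-2$. Theorem \ref{proj} then gives $\irr(X)=d-2$.

This applies to the Fermat hypersurface of even dimension $n$ and degree $d\geq 2n+1$. Indeed, for each $d$-th root $\zeta$ of $-1$ it contains the linear space defined by $x_{2i}=\zeta x_{2i+1}$ for $0\leq i\leq n/2$, and distinct roots give disjoint spaces.
\end{rmk}

\begin{rmk}
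In Theorem \ref{proj} smoothness cannot be weakened to canonical singularities. A hypersurface whose only singularity is an ordinary point of multiplicity $n$ is canonical, and the projection from that point has degree $d-n$, see \cite[Section 1]{BDELU}. For such a hypersurface the jet scheme $J$ is singular at $z_0$, and the pull-back in Lemma \ref{one} is no longer available.
\end{rmk}

\end{document}
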